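# A short proof of Todd's cross-ratio bounds for $C^{2+\eta}$ unimodal maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Todd proved that monotone branches of a non-flat $C^{2+\eta}$ unimodal map which land near the critical point contract cross-ratios by an arbitrarily small amount. We give a short proof of the full theorem. We replace the principal nest by a sequence of intervals adapted to the given orbit, along which the relevant sum telescopes. The proof quotes no real bounds and no Yoccoz lemma. It treats non-recurrent, recurrent and infinitely renormalizable maps together.

## 1. Introduction

Let $f:[0,1]\to[0,1]$ be a $C^{2+\eta}$ unimodal map, $\eta>0$, with $f(\{0,1\})\subset\{0,1\}$. We assume that its only critical point $c$ is *non-flat*: near $c$,
$$f=f(c)\pm|\phi|^\alpha,$$
where $\alpha>1$ and $\phi$ is a $C^{2+\eta}$ diffeomorphism with $\phi(c)=0$. We may assume $\eta\le1$.

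For intervals $J\subset T$, let $L,R$ be the components of $T\setminus J$, and put
$$A(T,J)=\frac{|T||J|}{|L\cup J||J\cup R|},\qquad B(T,J)=\frac{|T||J|}{|L||R|}.$$
If $g$ is monotone on $T$, put $B(g,T,J)=B(gT,gJ)/B(T,J)$. Define $A(g,T,J)$ likewise.

**Theorem 1** (Todd [T]). *Suppose that the iterates of $c$ do not converge to a periodic attractor. For every $0<K<1$ there is an interval $V$ around $c$ such that, if $f^n|_T$ is monotone and $f^n(T)\subset V$, then*
$$A(f^n,T,J)>K\quad\text{and}\quad B(f^n,T,J)>K\qquad\text{for all }J\subset T.$$

As in [T], this follows from a bound on a sum of powers of lengths.

**Theorem 2.** *Suppose that $c$ is not periodic. There are a neighbourhood $V_0$ of $c$ and constants $C_\xi$, $\xi>0$, such that*
$$\sum_{k=0}^n|f^k(T)|^{1+\xi}\le C_\xi$$
*whenever $f^n|_T$ is monotone and $f^n(T)\subset V_0$.*

### Previous work

Kozlovski [K] proved Theorem 1 for $C^3$ maps. Graczyk, Sands and Świątek [GSS] gave another way to recover negative Schwarzian derivative in that class, and van Strien and Vargas [SV] treated $C^3$ multimodal maps.

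For $C^{2+\eta}$ maps, the only proof I know is Todd's. It decomposes the orbit along the principal nest and treats well bounded levels, high and low central cascades, exceptional branches and infinite cascades separately. It relies on the real bounds of [SV], an extension lemma from [K], and a Yoccoz lemma proved by approximation with maps of the Epstein class [ST]. The non-recurrent case is referred to earlier work.

### What is new

The contribution of this paper is the proof, which has three steps.

1. Koebe space for first entry maps comes from one additive estimate. The total loss at the critical point is at most $2\alpha\int_r^{2r}dx/x$ (Section 4).
2. One differential inequality controls the iterates of a return branch, whether it has a fixed point or is almost parabolic (Section 5).
3. We follow the orbit backwards and shrink the neighbourhood of $c$ at each visit. The decrease of its radius pays for the visits, so the sum telescopes (Section 6). This replaces the classification of the levels of the principal nest.

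Several ingredients are adapted from earlier work. The integral formula for cross-ratios and inequality (3) are as in [GSS, §2]. Admissible radii are a variant of Martens' nice intervals [M]. The argument for (6) goes back to Guckenheimer [G]. Comparison with Möbius maps, implicit in Section 5, is the idea behind Yoccoz's lemma [FM, Appendix B].

### Results quoted

We use only three classical facts, all of which are also used in [T]. The first two hold for all $C^2$ maps with non-flat critical points.

**Fact 1** (no wandering intervals; [MMS], [MS, Chapter IV]). If all iterates of $f$ are monotone on an interval, then each of its points is asymptotic to a periodic orbit.

**Fact 2** ([MMS], [MS, Chapter IV, Theorem B]). Every periodic orbit of sufficiently large period is repelling, that is, its multiplier has modulus greater than $1$.

**Fact 3** (Koebe principle; [MS, Theorem IV.1.2]). Let $g$ be a $C^1$ diffeomorphism on $T$ with $B(g,T^*,J^*)\ge\kappa>0$ for all $J^*\subset T^*\subset T$. Suppose that both components of $g(T)\setminus g(J)$ have length at least $\sigma|g(J)|$. Then the *distortion* $\sup_J|g'|/\inf_J|g'|$ is bounded in terms of $\kappa$ and $\sigma$.

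The letters $C$ and $\gamma$ denote positive constants that depend only on $f$ and $\eta$ and may change from line to line. The same holds for the constants implicit in $\lesssim$, $\gtrsim$ and $\asymp$. Constants $C_\xi$ may also depend on $\xi$. From now on $c$ is not periodic, as the hypothesis of Theorem 1 implies.

## 2. Theorem 2 implies Theorem 1

For a monotone map $g$ put
$$\beta_g(x,y)=g'(x)g'(y)\Big(\frac{x-y}{g(x)-g(y)}\Big)^2 .$$
This quantity is multiplicative under composition and equals $1$ for affine maps.

For $Q(x)=x^\alpha$ and $t=\frac12\log(y/x)$ we have $\beta_Q=(\alpha\sinh t/\sinh\alpha t)^2$. This is less than $1$ for $t\ne0$, equals $1-\frac{\alpha^2-1}3t^2+O(t^4)$ near $0$, and tends to $0$ at infinity. Hence
$$\beta_Q(x,y)\le1-\gamma(x-y)^2\qquad(0<x,y\le2).\tag{1}$$

For a $C^{2+\eta}$ diffeomorphism $g$ of a compact interval, the trapezoid rule gives
$$\frac{g(x)-g(y)}{x-y}=\frac{g'(x)+g'(y)}2+O(|x-y|^{1+\eta}).$$
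The inequality of arithmetic and geometric means then gives $\beta_g\le1+O(|x-y|^{1+\eta})$. Apply this to $f$ away from $c$, and to $\phi$ near $c$, where we also use $\beta_Q\le1$. When $|x-y|$ is bounded below, $\beta_f$ is bounded. We obtain
$$\beta_f(x,y)\le1+C|x-y|^{1+\eta}\qquad(x,y\text{ on the same side of }c).\tag{2}$$

For intervals $L,R$ with disjoint closures, in either order, put
$$\mu(L,R)=\iint_{L\times R}\frac{dx\,dy}{(x-y)^2}.$$
If $f$ is monotone on an interval $T\supset L\cup R$, then a change of variables and (2) give
$$\mu(fL,fR)-\mu(L,R)\lesssim\iint_{L\times R}|x-y|^{\eta-1}dx\,dy\lesssim|L||T|^\eta.\tag{3}$$
The middle term is also at most $|T|^{1+\eta}\mu(L,R)$. So $f$ increases $\mu$ by at most $C|T|^{1+\eta}\min(1,\mu)$.

When $L,R$ are the components of $T\setminus J$, integration gives
$$-\log A(T,J)=\mu,\qquad -\log B(T,J)=\log(e^\mu-1).$$
The last function of $\mu$ is increasing and concave, with derivative at most $1+1/\mu$. Thus one iterate decreases $\log A$ and $\log B$ by at most $C|T|^{1+\eta}$. Whenever $f^n|_T$ is monotone, we therefore have
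$$A(f^n,T,J),\ B(f^n,T,J)\ \ge\ \exp\Big(-C\sum_{k<n}|f^k(T)|^{1+\eta}\Big).\tag{4}$$

Let $\delta(V)$ be the supremum of the lengths of intervals mapped monotonically into $V$ by some $f^n$, $n\ge0$. Then $\delta(V)\to0$ as $V$ shrinks to $c$. Otherwise, passing to a subsequence, we find one interval $W$ on which iterates $f^{n_j}$ are monotone and converge to $c$. No iterate is constant on $W$, so $n_j\to\infty$. Fact 1 then makes $c$ periodic, a contradiction.

Now fix $0<\eta'<\eta$. By (4) and Theorem 2 with $\xi=\eta-\eta'$, for $V\subset V_0$ both quantities in Theorem 1 are at least
$$\exp\Big(-C_\xi\max_{k<n}|f^k(T)|^{\eta'}\Big)\ge\exp\big(-C_\xi\,\delta(V)^{\eta'}\big).$$
This gives Theorem 1, including the quantitative form noted in [T]. It remains to prove Theorem 2.

## 3. Admissible radii

Theorem 2 is invariant under $C^{2+\eta}$ conjugacy. Since $f(c)\ne c$, we can choose a coordinate that equals $\pm\phi$ near $c$ and is an isometry near $f(c)$. With the right orientation, $c=0$ and
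$$f(x)=f(0)-|x|^\alpha$$
on a symmetric interval $U$. By Fact 2 we can shrink $U$ so that all periodic points in $U$ are repelling.

Since $f$ is even on $U$, a fixed point $x\in U$ of $\pm f^s$ gives a periodic point $\pm x$ of $f$, and so is repelling. The second iterate of a monotone $C^1$ self-map of a compact interval always has a non-repelling fixed point. Hence, for $s\ge1$,
$$\pm f^s\text{ maps no nondegenerate compact interval in }U\text{ monotonically into itself.}\tag{5}$$
Applying this to $[0,|z|]$, with $z\in U\setminus\{0\}$, we get
$$f^s\text{ monotone between }0\text{ and }z,\quad f^s(z)=0\quad\Longrightarrow\quad|f^s(0)|>|z|.\tag{6}$$

Write $U_r=(-r,r)$ and $Y^+=\{|y|:y\in Y\}$. All radii $r$ below are so small that $\delta:=\delta(U_{2r})$ lies below a threshold depending only on $f$ and $\eta$.

Call $r>0$ **admissible** if the orbit of $r$ either never enters $U_r$, or first enters it at the point $0$.

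Arbitrarily small admissible radii exist. Given $\varepsilon>0$, choose $x\in(0,\varepsilon)$ whose orbit hits $0$, if there is one. Otherwise choose any $x\in(0,\varepsilon)$; by Fact 1 its orbit stays away from $0$. In both cases the infimum of $|f^k(x)|$, over the times $k\ge0$ before any visit to $0$, is positive and admissible.

A **chain** is a sequence of nonempty open intervals $T_0,\dots,T_n$, none containing $0$, with $f(T_k)=T_{k+1}$. For admissible $r$,
$$\text{if }T_n\subset U_r,\text{ then each }T_k\text{ lies in }U_r\text{ or is disjoint from it.}\tag{7}$$
Indeed, if $T_k$ contained $r$ or $-r$, the orbit of $r$ would enter $U_r$ before hitting $0$.

An **entry chain** for $r$ is a chain $G_0,\dots,G_n$, $n\ge0$, with $G_n=\pm(0,r)$ and $G_k\cap U_r=\emptyset$ for $k<n$. Its intervals have different entry times to $U_r$. So they are pairwise disjoint, and
$$\sum_k|G_k|\le C.$$

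Every chain with $T_n\subset U_r$ and $T_k\cap U_r=\emptyset$ for $k<n$ lies in an entry chain. To see this, let $G_n$ be the half of $U_r$ containing $T_n$, and let $G_k$ be the component of $f^{-1}(G_{k+1})$ containing $T_k$. Inductively, $G_k$ omits $\pm r$ by the argument for (7), so it is disjoint from $U_r$. It also omits the endpoints of the phase interval, since these form an invariant set. Hence $f(G_k)=G_{k+1}$.

Let $G_1,\dots,G_s$ be an entry chain for which $D=(0,r)\cap f^{-1}(G_1)$ is nonempty. We call $D=(u,w)$ a **return domain** for $r$, and the monotone map
$$F=|f^s|:D\to(0,r)$$
a **return branch**. These have the following properties.

- Distinct return domains for $r$ are disjoint, because any point of $G_1$ determines the entry chain.
- Since $f(r)\notin G_1$, we have $f(w)\in\partial G_1$. Thus $F(w)\in\{0,r\}$. If $u>0$, then $F$ is onto.
- The radius $w$ is admissible, because the orbit of $f(w)$ stays outside $U_r$ until it reaches $0$ or $\pm r$.
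- If $T_j,T_k$, $j<k$, are consecutive members of a chain that lie in $U_r$, then $T_j^+$ lies in a return domain and $F(T_j^+)=T_k^+$.

## 4. Distortion along entry chains

**Lemma 3.** *There is $\tau\in(0,1/3]$ with the following property. For every small admissible $r$ and every entry chain $G_0,\dots,G_n$, the map $\pm f^n:G_0\to(0,r)$ extends to a diffeomorphism onto $[-\tau r,(1+\tau)r]$ with distortion at most $C$.*

*Proof.* Assume $G_n=(0,r)$; the other case is the same after a change of sign. Let $H_n=(-r,2r)$, and let $H_k$ be the component of $f^{-1}(H_{k+1})\setminus\{0\}$ containing $G_k$. Then $|H_k|\le\delta$.

Call $k$ a *cut* if $0\in\partial H_k$ and $f(0)\in H_{k+1}$. At a cut, $f(H_k)$ is the part of $H_{k+1}$ below $f(0)$. At all other times $f(H_k)=H_{k+1}$.

Let $k$ be a cut, and let $z$ be the endpoint of $G_k$ with $f^{n-k}(z)=0$. By (6),
$$r\le|z|<|f^{n-k}(0)|.$$
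Since $f^{n-k}(0)\in(-r,2r)$, it follows that $f^{n-k}(0)\in(r,2r)$. Hence $G_k$ lies between $0$ and $z$, and
$$G_k\subset U_{2r}\setminus U_r\qquad\text{at every cut.}\tag{8}$$
It also follows that $f^{n-k}(H_k)=(-r,t_k)$ for all $k$, where $r<t_0\le\dots\le t_n=2r$.

Let $R_k$ be the possibly empty part of $H_k$ mapped onto $(t_0,t_k)$, and put $\mu_k=\mu(G_k,R_k)$. Then $\mu_0=0$. By (3), $\mu_{k+1}-\mu_k\le C\delta^\eta|G_k|$, except that at a cut we must add at most
$$\mu\big(G_{k+1},(f(0),\infty)\big)=\int_{G_{k+1}}\frac{dy}{f(0)-y}=\alpha\int_{G_k}\frac{dx}{|x|}.$$
The $G_k$ are disjoint, so (8) gives
$$\log\frac{t_0}{2(t_0-r)}=\mu_n\le2\alpha\log2+C\delta^\eta.$$
Thus $t_0\ge(1+3\tau)r$ for a constant $\tau\in(0,1/3]$. The inverses $g_k$ of the maps $f^{n-k}|_{H_k}$ are therefore all defined on $(-3\tau r,(1+3\tau)r)$.

Put $J=(r,(1+2\tau)r)$ and $R=((1+2\tau)r,(1+3\tau)r)$. By (3), for small $r$,
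$$\log\Big(1+\frac{|G_k|}{|g_kJ|}\Big)\ge\mu(G_k,g_kR)\ge\mu(G_n,R)-C\delta^\eta\ge\gamma.$$
So $|g_kJ|\lesssim|G_k|$. In the same way, $|g_k(-2\tau r,0)|\lesssim|G_k|$. The intervals $g_k(-2\tau r,(1+2\tau)r)$ thus have bounded total length. Now apply (4) and Fact 3. ∎

Let $m(r)$ be the supremum of the lengths of the intervals in entry chains for $r$.

**Lemma 4.** *There is $\lambda<1$ such that, for small admissible $r'\le r$, we have $m(r')\le m(r)$, and $m(r')\le\lambda m(r)$ if $r'\le r/2$.*

*Proof.* Let $G_0',\dots,G_n'$ be an entry chain for $r'$, and let $G_k'$ be its first member to meet $U_r$. By (7), the chain $G_0',\dots,G_k'$ lies in an entry chain $G_0,\dots,G_k$ for $r$. This proves the first claim.

Suppose $r'\le r/2$, and write $(G_k')^+=(a,b)\subset(0,r)$. If $k=n$, then $b-a\le r/2$. If $k<n$, apply Lemma 3 to the entry chains starting at $G_k'$ and at $G_{k+1}'$. It shows that $f$ has bounded distortion on $G_k'$, that is, $(b/a)^{\alpha-1}\le C$.

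In both cases $|G_k\setminus G_k'|\gtrsim|G_k|$. Lemma 3 then gives $|G_0\setminus G_0'|\gtrsim|G_0|$. ∎

## 5. Iterating one return branch

Let $F:D=(u,w)\to(0,r)$ be a return branch with $w\ge r/2$ and entry chain $G_1,\dots,G_s$. Rescale its domain and range so that $r=1$. By Lemma 3,
$$F(x)=h(|x|^\alpha),$$
where $h:E\to[-\tau,1+\tau]$ is a diffeomorphism with $|h'|\asymp\Lambda:=\max|h'|$. The interval $E$ contains the $\tau/\Lambda$-neighbourhood of $[u^\alpha,w^\alpha]$. The formula extends $F$, as the rescaled map $\pm f^s$, to all $x\in[-2,2]$ with $|x|^\alpha\in E$.

If $\Lambda$ were very small, $F$ would be a contraction of $[-2,2]$ into itself and would have an attracting fixed point. Hence $\Lambda\gtrsim1$. In scale-invariant form, this gives
$$|F(Y)|\asymp\Lambda|Y|\gtrsim|Y|\qquad\text{for every interval }Y\subset D\text{ with }\sup Y\ge r/2.\tag{9}$$
We also note that
$$\text{if }F\text{ is decreasing, then }F(w)=0\text{ and }F(D)\supset(0,w).\tag{10}$$
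For $u>0$ this holds because $F$ is onto, and for $u=0$ it follows from (6).

**Lemma 5.** *Let $F$ be as above. If $W_0,\dots,W_M\subset D$ are intervals with $F(W_{k+1})=W_k$, then*
$$\sum_k(|W_k|/r)^{1+\xi}\le C_\xi\,|D|/r.$$

*Proof.* Take $r=1$. If $\Lambda$ exceeds a suitable constant, then $D\subset(1/4,1)$ by (9), and $|F'|\ge2$ on $D$. The sum is then at most $2|D|$.

So assume $\Lambda\asymp1$. Since $u=0$ or $F(D)=(0,1)$, we have $|D|\gtrsim1$. It suffices to bound the sum by $C_\xi$.

**Increasing $F$.** Put $v(x)=F(x)-x$, and let $p$ minimize $|v|$ on $[u,w]$. We claim that
$$|v(x)|\gtrsim(x-p)^2\qquad(x\in[u,w]).\tag{11}$$

The claim suffices. An orbit segment of $F$ in $[u,w]$ is monotone. By (11), those of its points with $2^{-j-1}<|x-p|\le2^{-j}$ are $\gtrsim4^{-j}$ apart, so there are at most $C2^j$ of them. The sum of $|x-p|^{1+\xi}$ along the segment is therefore at most $C\sum_{j\ge0}2^{-j\xi}$. Apply this to the left endpoints of the $W_k$ and to their right endpoints.

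To prove (11), extend $F$ to $[u,b]$, where $b\le2$ and $b-w$ is a positive constant. Since $v(w)=1-w\ge0$, statement (5) gives $v(b)>0$. There are two possibilities.

(i) *$v(p)=0$.* Then $F'(p)>1$. By (5) applied to $[0,p]$, we have $u>0$. Thus $F(u)=0$ and $p>u$. In fact $u\gtrsim1$: if $u^\alpha\le\tau/\Lambda$, then $F$ extends to $[0,u]$, and (6) gives $u<|F(0)|\le\Lambda u^\alpha$.

(ii) *$v>0$ on $[u,w]$.* Then $u=0$, since otherwise $v(u)=-u$. As $v'(0)=-1$, we have $p>0$. Minimality gives $v'(p)\le0$, and $v'(p)(x-p)\ge0$ on $[0,w]$.

Take $x,y\in(u,b]$. By Lemma 3, the corresponding points in the original coordinate have $k$-th iterates, $1\le k<s$, at distance
$$\lesssim|G_k||F(x)-F(y)|\lesssim|G_k||x-y|.$$
Also $\sum_k|G_k|^{1+\eta}\lesssim\delta^\eta$. Multiplying (1) and (2) along the orbit yields
$$\beta_F(x,y)\le1-\gamma(x-y)^2+C\delta^\eta|x-y|^{1+\eta}.$$

Put $\theta=\min(1,F'(p))$ and
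$$\Phi(x)=\frac1{x-p}-\frac{\theta}{F(x)-F(p)}=\frac{v(x)-v(p)+(1-\theta)(x-p)}{(x-p)(F(x)-F(p))}.$$
The last denominator is positive. Since $\theta\le F'(p)$,
$$\Phi'(x)\le\frac{\beta_F(x,p)-1}{(x-p)^2}\le-\gamma+C\delta^\eta|x-p|^{\eta-1}.$$
The error term is integrable. For $x<y$ in $[u,b]$ on the same side of $p$, we get
$$\Phi(x)\ge\Phi(y)+\gamma(y-x)-C\delta^\eta.\tag{12}$$

In case (i), the numerator of $\Phi$ is $v$. We have $\Phi(b)>0$ and $\Phi(u)=-u/(p(p-u))\le-u$. As $\delta$ is small, (12) gives $\Phi\gtrsim1$ on $(p,w]$ and $-\Phi\gtrsim1$ on $[u,p)$.

In case (ii), $\theta=F'(p)>0$ and $F$ is $C^2$ near $p$. So $\Phi$ extends continuously to $p$, and (12) holds across $p$. The numerator of $\Phi$ is at most $v(x)$ on $[0,w]$. At $b$ it is at least $-v(p)$, while the denominator is $\gtrsim1$. Taking $y=b$ in (12) gives $\Phi\ge\gamma-Cv(p)$ on $[0,w]$. Either $v(p)\gtrsim1$, and (11) is immediate, or $\Phi\gtrsim1$ on $[0,w]$.

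In all remaining cases, for $x\in[u,w]$,
$$|v(x)|\gtrsim|x-p|\,|F(x)-F(p)|\ge|x-p|\big(|x-p|-2|v(x)|\big).$$
Since $|x-p|\le1$, this proves (11). The lemma is now established for all increasing branches.

**Decreasing $F$.** By (10), $\psi=F^{-1}$ maps $[0,w]$ into itself and has a fixed point $p\in D$. Put $P_k=\psi^k((0,p))$, so that $P_1=(p,w)$.

The orbit of $p$ meets $U_r$ only in $\pm p$, so $p$ is admissible. The map $F^2:P_2\to(0,p)$ is an increasing return branch for $p$, with $\sup P_2=p$. The increasing case gives $\sum_k|P_{2k}|^{1+\xi}\le C_\xi$.

Since $|F'|\lesssim1$, we have $|P_{2k-1}|\lesssim|P_{2k}|$. Finally,
$$W_k\subset\psi^k((0,w))=P_k\cup\{p\}\cup P_{k+1},$$
which gives the required bound. ∎

## 6. The telescoping sum

**Lemma 6.** *Let $r_0\ge r_1\ge\dots\ge r_l\ge r_0/2$ be small admissible radii. For $1\le i\le l$, let $F_i:D_i\to(0,r_{i-1})$ be a return branch for $r_{i-1}$ with $\sup D_i=r_i$. Let $W_0\subset(0,r_0)$ and $W_i\subset D_i$ be intervals with $F_i(W_i)=W_{i-1}$. Then*
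$$\sum_{i=0}^l(|W_i|/r_i)^{1+\xi}\le C_\xi.$$

*Proof.* Rescale so that $r_0=1$; all the radii then lie in $[1/2,1]$. Put $\Delta_i=r_{i-1}-r_i$, so that $\sum\Delta_i\le1$.

Let $D_i^*=F_i^{-1}((0,r_i))\subset D_i$. If it is nonempty, it is a return domain for $r_i$, and its branch is a restriction of $F_i$. Hence $D_{i+1}$ either equals $D_i^*$ or is disjoint from it.

Divide $\{1,\dots,l\}$ into *runs*: maximal blocks $\{i,\dots,j\}$ with $D_{k+1}=D_k^*$ for $i\le k<j$. All branches in a run are restrictions of $F_i$, so Lemma 5 gives
$$S:=\sum_{k=i}^j|W_k|^{1+\xi}\le C_\xi|D_i|.\tag{13}$$
Thus $W_0$, the first run and the last run together contribute at most $C_\xi$. Consider any other run, and write $a_k=\inf W_k$.

*(a) $F_i$ is decreasing.* By (10), $\sup D_i^*=r_i$ and $F_i(D_i^*)=(0,r_i)$. So (9) gives $|D_i|\lesssim|D_i^*|$. Throughout the run, $r_k=r_i$ and $D_k^*=D_i^*$. The next domain $D_{j+1}\subset(0,r_i)$ is disjoint from $D_i^*$, so it lies to its left. Hence $|D_i^*|\le\Delta_{j+1}$, and (13) gives
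$$S\le C_\xi\Delta_{j+1}.$$

*(b) $F_i$ is increasing and $a_{i-1}\ge r_i$.* Throughout the run, $F_i(a_k)=a_{k-1}$ and $F_i(r_k)=r_{k-1}$. By induction, $a_{k-1}\ge r_k$ for $i\le k\le j$. By (9),
$$|W_k|\le r_k-a_k\lesssim r_{k-1}-a_{k-1}\le\Delta_k.$$
Hence $S\lesssim\Delta_i+\dots+\Delta_j$.

*(c) $F_i$ is increasing and $a_{i-1}<r_i$.* Then $\inf D_{i-1}<r_i\le\sup D_{i-1}$, so $D_i$ meets $D_{i-1}$. The orbit of $D_i$ up to its return is a chain that starts and ends in $U_{r_{i-2}}$. So $D_i$ lies in a single return domain for $r_{i-2}$, which must be $D_{i-1}$.

Since a run starts at $i$, the domain $D_i$ is disjoint from $D_{i-1}^*$. Therefore $F_{i-1}(D_i)\subset[r_{i-1},r_{i-2})$. By (9) and (13),
$$S\le C_\xi\Delta_{i-1}.$$

Each $\Delta_k$ is used at most three times. Summing over the runs proves the lemma. ∎

**Proof of Theorem 2.** Take $V_0=U_{r_0}$, with $r_0$ small and admissible. Remove the endpoints of $T$, and split $T$ in two if $0\in f^n(T)$. This changes only the constant, so we may assume that the intervals $T_k=f^k(T)$, $0\le k\le n$, form a chain.

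We define times $n_0>n_1>\cdots$ and admissible radii $r_0\ge r_1\ge\cdots$ with $W_i:=T_{n_i}^+\subset(0,r_i)$. Put $n_0=n$. Let $n_i$ be the last time before $n_{i-1}$ at which the chain meets $U_{r_{i-1}}$. If there is none, put $n_i=-1$ and stop. Otherwise, by (7), $W_i$ lies in a return domain $D_i$ for $r_{i-1}$, whose branch maps $W_i$ onto $W_{i-1}$. Put $r_i=\sup D_i$, which is admissible.

The intervals $T_k$ with $n_{i+1}<k\le n_i$ lie in an entry chain $(G_k)$ for $r_i$. By Lemma 3, $|T_k|\lesssim|G_k||W_i|/r_i$. By disjointness, $\sum_k|G_k|^{1+\xi}\lesssim m(r_i)^\xi$. Consequently
$$\sum_{k=0}^n|T_k|^{1+\xi}\le C_\xi\sum_i m(r_i)^\xi\,(|W_i|/r_i)^{1+\xi}.$$

Divide the indices $i$ into consecutive groups, numbered $q=0,1,\dots$. Start a new group as soon as $r_i$ falls below half the first radius of the current group. By Lemma 4, $m(r_i)\le\lambda^qm(r_0)$ throughout group $q$. Applying Lemma 6 to each group, we conclude that
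$$\sum_{k=0}^n|T_k|^{1+\xi}\le C_\xi\,m(r_0)^\xi\sum_{q\ge0}\lambda^{q\xi}\le C_\xi .$$
This proves Theorem 2, and with it Theorem 1. ∎

## References

[FM] E. de Faria and W. de Melo, *Rigidity of critical circle mappings I*, J. Eur. Math. Soc. 1 (1999), 339–392.

[G] J. Guckenheimer, *Sensitive dependence to initial conditions for one dimensional maps*, Comm. Math. Phys. 70 (1979), 133–160.

[GSS] J. Graczyk, D. Sands and G. Świątek, *Metric attractors for smooth unimodal maps*, Ann. of Math. 159 (2004), 725–740.

[K] O. S. Kozlovski, *Getting rid of the negative Schwarzian derivative condition*, Ann. of Math. 152 (2000), 743–762.

[M] M. Martens, *Distortion results and invariant Cantor sets of unimodal maps*, Ergodic Theory Dynam. Systems 14 (1994), 331–349.

[MMS] M. Martens, W. de Melo and S. van Strien, *Julia–Fatou–Sullivan theory for real one-dimensional dynamics*, Acta Math. 168 (1992), 273–318.

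[MS] W. de Melo and S. van Strien, *One-Dimensional Dynamics*, Springer, 1993.

[ST] W. Shen and M. Todd, *Real $C^k$ Koebe principle*, Fund. Math. 185 (2005), 61–69.

[SV] S. van Strien and E. Vargas, *Real bounds, ergodicity and negative Schwarzian for multimodal maps*, J. Amer. Math. Soc. 17 (2004), 749–782.

[T] M. Todd, *Distortion bounds for $C^{2+\eta}$ unimodal maps*, Fund. Math. 193 (2007), 37–77; arXiv:math/0601564.
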